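\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\tr}{{\rm Tr}}
\numberwithin{equation}{section}

\title{Sharp pointwise estimates for positive solutions of degenerate Lane-Emden type equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the size of the minimal positive solution of $\Pmk(D^2u)+u^p=0$ in an arbitrary bounded domain of $\RN$. Here $0<p<1$ and $\Pmk$ is the sum of the $k<N$ smallest eigenvalues. The solution is comparable with an envelope of $k$-plurisubharmonic functions up to a logarithmic factor, and for $k\geq2$ this factor is optimal. If the domain is convex, or if $k=1$, there is no logarithm and the estimate is given by an elementary geometric formula. In these cases we also obtain a necessary and sufficient condition for Hopf's lemma. At smooth boundary points with positive partial mean curvature we find the exact asymptotics. This extends and sharpens a theorem of Galise on uniformly convex domains.
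\end{abstract}

\section{Introduction and main results}
We study positive viscosity solutions of
\begin{equation}\label{eq}
\Pmk(D^2u)+u^p=0\quad\text{in $\Omega$}
\end{equation}
and of the Dirichlet problem
\begin{equation}\label{DP}
\left\{
\begin{array}{rl}
u>0,\quad\Pmk(D^2u)+u^p=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$}.
\end{array}\right.
\end{equation}
Except in the last section, $\Omega$ is a bounded domain of $\RN$. The integer $k$ satisfies $1\leq k<N$. If $\lambda_1(X)\leq\ldots\leq\lambda_N(X)$ are the eigenvalues of a symmetric matrix $X$, then
$$
\Pmk(X)=\lambda_1(X)+\ldots+\lambda_k(X),\qquad \Ppk(X)=-\Pmk(-X).
$$

These operators, known as truncated Laplacians, occur in mean curvature flow of higher codimension \cite{AS}, in $k$-convex geometry \cite{HL} and in the theory of convex envelopes \cite{OS}. Their maximum principles were studied in \cite{BGI1}, and entire solutions of \eqref{eq} in \cite{BGL}. Galise \cite[Theorem 1.1]{G} proved that \eqref{DP} has no subsolutions when $p\geq1$. When $p\in(0,1)$ and $\Omega$ is uniformly convex, that is, an intersection of balls of equal radius, he proved that there is exactly one solution $U$, and that it has the \lq\lq anti-Hopf\rq\rq\ property
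\begin{equation}\label{antihopf}
U(x)=o(|x-x_0|^q)\quad\text{as $x\to x_0\in\partial\Omega$, for every $q<\frac1{1-p}$}.
\end{equation}
Birindelli, Galise and Ishii later treated equations with a prescribed right hand side in more general convex domains \cite{BGI2,BGI3}, and described the positivity sets of supersolutions \cite{BGI4}. Singular nonlinearities in uniformly convex domains are considered in \cite{BG}. We are not aware of earlier two-sided estimates for \eqref{DP} in general convex or in nonconvex domains.

\smallskip
We shall drop every assumption on $\Omega$ and replace \eqref{antihopf} by sharp bounds from above and below. Throughout the paper
$$
p\in(0,1),\qquad \alpha=\frac1{1-p},\qquad d(x)={\rm dist}(x,\partial\Omega).
$$
A function $v$ is \emph{$k$-plurisubharmonic} if $\Pmk(D^2v)\geq0$ in the viscosity sense. For $x\in\Omega$ we set
\begin{equation}\label{Theta}
\Theta(x)=\sup\left\{v(x)\,:\,v\in C(\overline\Omega)\text{ is $k$-plurisubharmonic in $\Omega$},\ \ v(z)\leq|z-x|^{2\alpha}\ \ \forall z\in\partial\Omega\right\}.
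\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be any bounded domain, of diameter $R$. Then \eqref{eq} has a smallest positive solution $U\in C(\Omega)$.
\begin{itemize}
\item[(1)] There are positive constants $c,C$, depending only on $k$ and $p$, such that
\begin{equation}\label{two}
c\,\Theta(x)\leq U(x)\leq C\,\Theta(x)\left(1+\log\frac{R^{2\alpha}}{\Theta(x)}\right)^{\frac p{1-p}}\qquad\forall x\in\Omega.
\end{equation}
\item[(2)] Problem \eqref{DP} has a solution in $C(\overline\Omega)$ if, and only if, $\Theta(x)\to0$ as $x\to\partial\Omega$. In that case $U$ is the only solution. This happens in particular in every domain which is regular for the Laplacian.
\item[(3)] For every $2\leq k<N$ and every $p\in(0,1)$ there are a domain in which \eqref{DP} is solvable and a sequence $x_j\to\partial\Omega$ along which $U$ is comparable with the right hand side of \eqref{two}.
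\end{itemize}
\end{theorem}

\noindent
In any domain, therefore, \eqref{antihopf} holds at $x_0$ exactly when it holds with $\Theta$ in place of $U$.

In two important cases the logarithm disappears and $\Theta$ can be computed, up to constants, by elementary geometry. Let
\begin{align*}
\Gamma(x)&=\inf\left\{|x-z_0|\,|x-z_1|\,|z_0-z_1|^{\frac{2p}{1-p}}\,:\,z_0,z_1\in\partial\Omega,\ x\in[z_0,z_1]\right\},\\
\Lambda(x)&=\min\Big\{\sum_{i=0}^N\mu_i|z_i-x|^{\frac2{1-p}}\,:\,z_i\in\partial\Omega,\ \mu_i\geq0,\ \sum_{i=0}^N\mu_i=1,\ \sum_{i=0}^N\mu_iz_i=x\Big\}.
\end{align*}

\begin{theorem}\label{explicit}
Assume that $\Omega$ is convex or that $k=1$. Then \eqref{DP} has a unique solution $U$, and $U$, $\Theta$, $\Lambda$ are comparable in $\Omega$. More precisely, the following hold.
\begin{itemize}
\item[(1)] If $\Omega$ is convex, then $c\,\Gamma\leq U\leq\Gamma$, where $c>0$ depends only on $k$ and $p$.
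\item[(2)] If $k=1$, then $c\,\Lambda\leq U\leq C\Lambda$, where $c,C>0$ depend only on $N$ and $p$.
\item[(3)] Let $x_0\in\partial\Omega$ and let $\nu$ be a unit vector with $x_0+t\nu\in\Omega$ for small $t>0$. If
\begin{equation}\label{par}
\left\{y\,:\,\langle\zeta,y-x_0\rangle>|y-x_0|^{\frac2{1-p}}\right\}\subseteq\Omega\quad\text{for some $\zeta\in\RN$ with $\langle\zeta,\nu\rangle>0$},
\end{equation}
then $\liminf_{t\to0^+}U(x_0+t\nu)/t>0$. Otherwise $U(x_0+t\nu)=o(t)$.
\end{itemize}
\end{theorem}

\noindent
If $\Omega$ is an intersection of balls of radius $\rho$, each $x\in\Omega$ lies on a chord of length at most $2\sqrt{2\rho d(x)}$. Hence (1) gives $U\leq Cd^\alpha$, which contains \eqref{antihopf}. In other convex domains every vanishing order between $1$ and $2\alpha$ occurs (Remark \ref{model}), so \eqref{antihopf} does not follow from convexity alone. Condition \eqref{par} plays the role of the interior ball condition, to which it reduces for $p=0$.

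\smallskip
At smooth boundary points we can say more, for every $k$ and without convexity. Let $H_k$ be the sum of the $k$ largest principal curvatures of $\partial\Omega$, with the sign convention that makes them positive for a ball.

\begin{theorem}\label{smooth}
Let $\Omega$ be a bounded domain which is of class $C^2$ near $x_0\in\partial\Omega$, with inner normal $\nu$ at $x_0$. Let $U$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(1)] As $x\to x_0$, the quotient $U(x)^{1-p}/d(x)$ tends to $(1-p)/H_k(x_0)$ if $H_k(x_0)>0$, and to $+\infty$ otherwise.
\item[(2)] If $H_k(z)\leq C|z-x_0|^{\frac{2p}{1-p}}$ for $z\in\partial\Omega$ near $x_0$, then $\liminf_{t\to0^+}U(x_0+t\nu)/t>0$. The exponent $\frac{2p}{1-p}$ cannot be lowered.
\end{itemize}
\end{theorem}

\noindent
In particular, in a $C^2$ domain the bound $U\leq Cd^\alpha$ holds if, and only if, $H_k>0$ on $\partial\Omega$.

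\smallskip
The proof of \eqref{two} rests on two convex changes of the unknown, each depending also on the distance from a fixed point. The first turns $k$-plurisubharmonic functions into subsolutions of \eqref{eq}, and the second goes in the opposite direction. They are in the spirit of Burkholder's method for martingale inequalities. The definition of $\Theta$ is suggested by his comparison \cite{Bu} between moments of Brownian exit times and harmonic majorants of powers of $|x|$, although we use no probability. For sublinear equations in divergence form, pointwise estimates in terms of potentials go back to Brezis and Kamin \cite{BK}; see also Cao and Verbitsky \cite{CV}. In convex domains we use a supersolution of two variables; barriers depending on few variables were used for these operators in \cite{BGI3}.

When $k\geq2$ and $\Omega$ is not convex, $\Theta$ is defined through a homogeneous problem and we have no closed formula for it. We also do not know whether the logarithm in \eqref{two} can occur in a smooth domain.

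\medskip
Section \ref{S2} collects known facts and constructs $U$. Theorems \ref{main}, \ref{explicit} and \ref{smooth} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively. Section \ref{S6} deals with unbounded convex domains.

\section{Preliminaries}\label{S2}
Differential inequalities are understood in the viscosity sense \cite{CIL}. Sub- and supersolutions of \eqref{eq} are nonnegative by definition. We shall often use the identity $\alpha p=\alpha-1$.

The number $\Pmk(X)$ is the minimum of the traces $\tr_TX$ of $X$ on $k$-dimensional subspaces $T$. Consequently
\begin{equation}\label{alg}
\Pmk(X+Y)\leq\Pmk(X)+\Ppk(Y),\qquad \Pmk(X+tI)=\Pmk(X)+kt,\qquad \Pmk(X)\leq\frac kN\tr X.
\end{equation}
A continuous $k$-plurisubharmonic function is subharmonic, and so is its restriction to any affine $k$-plane \cite{HL}. For $k=1$ it is therefore locally convex. Constants compete in \eqref{Theta}, so the maximum principle gives
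\begin{equation}\label{triv}
d(x)^{2\alpha}\leq\Theta(x)\leq R^{2\alpha}.
\end{equation}

At a zero of a nonnegative function, every test function touching from above has nonnegative Hessian. The subsolution inequality for \eqref{eq} is thus automatic at such points. In particular, a continuous subsolution vanishing on the boundary remains a subsolution in $\RN$ when extended by zero.

We use the following results from the literature.

\begin{theorem}[{\cite[Theorem 2.5, Propositions 3.1 and 3.3]{G}}]\label{CP}
Let $D$ be a bounded open set.
\begin{itemize}
\item[(i)] Let $u\in USC(\overline D)$ be a subsolution and $v\in LSC(\overline D)$ a supersolution of \eqref{eq} in $D$. If $v>0$ in $D$ and $u\leq v$ on $\partial D$, then $u\leq v$ in $D$.
\item[(ii)] If $D\subseteq B_\rho(y_0)$, every subsolution $u$ vanishing on $\partial D$ satisfies $u(y)\leq\big(\frac{\rho^2-|y-y_0|^2}{2k\alpha}\big)^\alpha$.
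\item[(iii)] There is a subsolution in $C(\overline D)$ which is positive in $D$ and vanishes on $\partial D$.
\end{itemize}
\end{theorem}

\begin{theorem}[{Caneti and Ferrari \cite[Theorem 1.1]{CF}}]\label{Lip}
If $u\in C(D)$ satisfies $-G\leq\Pmk(D^2u)\leq G$ in $B_r(y)\Subset D$, then its Lipschitz constant in $B_{r/2}(y)$ is at most $C_k\big(r^{-1}{\rm osc}_{B_r(y)}u+rG\big)$.
\end{theorem}

Fix smooth open sets $\Omega_n\Subset\Omega_{n+1}$ whose union is $\Omega$.

\begin{proposition}\label{minimal}
Problem \eqref{DP} has a unique solution in every bounded open set which is regular for the Laplacian. Let $U_n$ be the solution in $\Omega_n$, extended by zero. Then $U_n$ increases to a bounded positive solution $U\in C(\Omega)$ of \eqref{eq}, and $U$ lies below every positive supersolution in $\Omega$.
\end{proposition}
\begin{proof}
In a regular set $D$, let $\tau\in C^2(D)\cap C(\overline D)$ solve $-\Delta\tau=1$ with $\tau=0$ on $\partial D$. By \eqref{alg}, $K\tau$ is a positive supersolution as soon as $\frac kNK^{1-p}\geq\max\tau^p$. By comparison it lies above the subsolution of Theorem \ref{CP}(iii). Perron's method, applied as in \cite[Section 3]{G}, gives a solution between the two. It is unique by Theorem \ref{CP}(i).

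By Theorem \ref{CP}, the sequence $U_n$ is nondecreasing, is uniformly bounded, and lies below every positive supersolution in $\Omega$. By Theorem \ref{Lip} it converges locally uniformly, so its limit is a solution.
\end{proof}

When $U$ is used as a supersolution in Theorem \ref{CP}(i), we give it the value $0$ on $\partial\Omega$. This makes it lower semicontinuous in $\overline\Omega$.

\section{Positive solutions in arbitrary domains}\label{S3}
The first lemma produces subsolutions.

\begin{lemma}\label{lower}
Let $D\subseteq\Omega$ be open, $x_0\in\RN$, $A\geq0$ and $w(y)=|y-x_0|^{2\alpha}$. Let $v\in C(\overline D)$ satisfy $v\leq w$ on $\partial D$ and $\Pmk(D^2v)\geq-Av^p$ in $\{v>w\}$. Then
$$
U\geq c\,(v-w)^\alpha v^{1-\alpha}\quad\text{in $\{v>w\}$},\qquad\text{where}\quad c=\big[\alpha A+2\alpha^2(2\alpha+k-2)\big]^{-\alpha}.
$$
\end{lemma}
\begin{proof}
The function $\Phi(a,b)=a\,(1-b/a)_+^\alpha$ is convex in $\{a>0\}$, being the perspective of a convex function. For $0\leq b<a$, writing $\vartheta=1-b/a$, we have
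$$
0<\Phi_a=\vartheta^{\alpha-1}\big(\alpha-(\alpha-1)\vartheta\big)\leq\alpha\vartheta^{\alpha-1},\qquad
\Phi_b=-\alpha\vartheta^{\alpha-1},\qquad \Phi^p=\vartheta^{\alpha-1}a^p.
$$
Let $u=c\,\Phi(v,w)$ in $\{v>w\}$ and $u=0$ elsewhere. Since $0\leq u\leq c(v-w)_+$, the function $u$ is continuous in $\overline D$ and vanishes on $\partial D$. By comparison, it suffices to show that $u$ is a subsolution.

Let $\varphi$ touch $u$ from above at a point $y$ where $v>w$, and evaluate $\vartheta,\Phi_a,\Phi_b$ at $(v(y),w(y))$. By convexity and homogeneity, $\Phi(v,w)\geq\Phi_av+\Phi_bw$ near $y$, with equality at $y$. Hence $(c^{-1}\varphi-\Phi_bw)/\Phi_a$ touches $v$ from above at $y$. Moreover, at $y$,
$$
\Ppk(D^2w)=2\alpha(2\alpha+k-2)\,w^p\leq2\alpha(2\alpha+k-2)\,v^p.
$$
Using \eqref{alg} we find, at $y$,
$$
c^{-1}\Pmk(D^2\varphi)\geq-A\Phi_av^p+\Phi_b\Ppk(D^2w)\geq-c^{-1/\alpha}\vartheta^{\alpha-1}v^p=-c^{p-1}\Phi(v,w)^p.
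$$
That is, $\Pmk(D^2\varphi)\geq-u^p$ at $y$.
\end{proof}

The second lemma goes the other way.

\begin{lemma}\label{upper}
Let $u\in C(\Omega)$ be a subsolution of \eqref{eq} with $0\leq u\leq1$. Let $x\in\RN$ and $\varepsilon\in(0,1]$. Then
$$
v(y)=\max_{0\leq t\leq1}\left\{\varepsilon^{\alpha-1}t^\varepsilon u(y)-t^\alpha+\alpha t^{\alpha-1}|y-x|^2\right\}
$$
is $k$-plurisubharmonic in $\Omega$.
\end{lemma}
\begin{proof}
The function $v$ is continuous and nonnegative. Let $\varphi$ touch it from above at $y$, and let $t$ realize the maximum at $y$. If $t=0$, then $v(y)=0$ and $D^2\varphi(y)\geq0$.

If $t>0$, put $a=\varepsilon^{\alpha-1}t^\varepsilon$. The function $a^{-1}(\varphi+t^\alpha-\alpha t^{\alpha-1}|\cdot-x|^2)$ touches $u$ from above at $y$. Hence
\begin{equation}\label{test}
\Pmk(D^2\varphi(y))\geq2k\alpha t^{\alpha-1}-a\,u(y)^p.
\end{equation}
For $t=1$ the right hand side is positive, since $a\leq1$ and $u\leq1$. For $0<t<1$ the derivative in $t$ vanishes, and so
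$$
\varepsilon a\,u(y)=\alpha t^\alpha-\alpha(\alpha-1)t^{\alpha-1}|y-x|^2\leq\alpha t^\alpha.
$$
Since $a^{1-p}\leq\varepsilon^{(\alpha-1)(1-p)}=\varepsilon^p$, it follows that
$$
a\,u(y)^p=a^{1-p}\big(a\,u(y)\big)^p\leq\alpha^pt^{\alpha-1}.
$$
The right hand side of \eqref{test} is again positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(1),(2)]
Fix $x\in\Omega$. If $v$ competes in \eqref{Theta} and $v(x)>0$, Lemma \ref{lower} with $D=\Omega$, $x_0=x$ and $A=0$ gives $U(x)\geq c\,v(x)$. This proves the lower bound.

Under a dilation of ratio $\lambda$, both $U$ and $\Theta$ are multiplied by $\lambda^{2\alpha}$. For the upper bound we may therefore assume $R=1$, so that $U_n\leq1$. Let $v\in C(\overline\Omega)$ be the function of Lemma \ref{upper} for $u=U_n$. For $z\in\partial\Omega$,
$$
v(z)\leq\max_{t\geq0}\left\{\alpha t^{\alpha-1}|z-x|^2-t^\alpha\right\}=C_0|z-x|^{2\alpha},\qquad C_0=(\alpha-1)^{\alpha-1}.
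$$
Thus $v/C_0$ competes in \eqref{Theta}. Letting $n\to\infty$ we obtain
$$
\varepsilon^{\alpha-1}t^\varepsilon U(x)\leq t^\alpha+C_0\Theta(x)\qquad\text{for all $t,\varepsilon\in(0,1]$}.
$$
By \eqref{triv} we may choose $t=\Theta(x)^{1/\alpha}$ and $\varepsilon=(1-\log\Theta(x))^{-1}$. Then $t^\varepsilon\geq e^{-1}$, and \eqref{two} follows because $\alpha-1=\frac p{1-p}$.

If $\Theta\to0$ at the boundary, then $U$ solves \eqref{DP} by \eqref{two}. Conversely, any solution $u$ of \eqref{DP} satisfies $u\geq U\geq c\,\Theta$, so $\Theta\to0$ at the boundary. Uniqueness follows from Theorem \ref{CP}(i). Regular domains were treated in Proposition \ref{minimal}.
\end{proof}

To show that the logarithm is needed, we place in a $k$-plane a cone whose positive harmonic function has degree exactly $2\alpha$.

\begin{proof}[Proof of Theorem \ref{main}-(3)]
Write $y=(\xi,\eta)\in\R^k\times\R^{N-k}$, and put $r=|\xi|$, $\ell(r)=1-\log r$, $\beta=2\alpha>2$ and $m=\beta(\beta+k-2)$. The first Dirichlet eigenvalue of a spherical cap of $S^{k-1}$ varies continuously from $k-1$ to $+\infty$ as the cap shrinks from a hemisphere to a point. Choose the open cap $\Sigma$ for which it equals $m$, with eigenfunction $0<\phi\leq1$. By Hopf's lemma, $\phi+|\nabla\phi|^2>0$ on $\overline\Sigma$. Let $S\subset\R^k$ be the open cone over $\Sigma$, and set
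$$
E=\left\{\xi\in\R^k\setminus S\,:\,|\xi|\leq\tfrac12\right\},\qquad\Omega=B_1\setminus(E\times\{0\}).
$$
In $S$ we have, for any smooth function $g$ of one variable,
\begin{equation}\label{polar}
\Delta_\xi\big(r^\beta g(\ell)\phi\big)=r^{\beta-2}\big(g''(\ell)-(2\beta+k-2)g'(\ell)\big)\phi.
\end{equation}
Fix $\omega\in\Sigma$ and let $x_t=(t\omega,0)$ for $0<t<\frac14$. In this proof the constants do not depend on $t$.

\smallskip
\emph{Step 1: $U(x_t)\geq c\,t^\beta\ell(t)^\alpha$.} For $r\leq1$ let $u(\xi)=r^\beta\ell^\alpha\phi$ in $S$, and $u=0$ outside $S$. By \eqref{polar}, in $S$
$$
\Delta u\geq-Cr^{\beta-2}\ell^{\alpha-1}\phi\geq-Cu^p.
$$
Since $\beta>2$, there is $M$ such that $\|D^2u\|\leq2M$ in $S\cap\{r<1\}$. Let $v=u(\xi)+M|\eta|^2$. At points with $\xi\in S$ we have $\Pmk(D^2v)=\Delta u\geq-Cv^p$. At the other points, a test function touching $v$ from above also touches $M|\eta|^2$ from above, so its Hessian is nonnegative.

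Hence $\delta v$ is a subsolution in $B_1$ for small $\delta>0$, and it vanishes on $E\times\{0\}$. Decreasing $\delta$, we also have $\delta v\leq U$ on $\partial B_{3/4}$. Comparison in $\Omega\cap B_{3/4}$ proves the claim.

\smallskip
\emph{Step 2: $\Theta(x_t)\leq Ct^\beta\ell(t)$.} Choose $K$ so that $2K(\phi+|\nabla\phi|^2)\geq m$, and let
$$
h=r^\beta\big(1-K\phi^2+K(m+2)\ell\phi\big).
$$
In $S\cap\{r<1\}$ we have $h\geq r^\beta$ and, by \eqref{polar},
$$
\Delta h=r^{\beta-2}\big(m+Km\phi^2-2K|\nabla\phi|^2-K(m+2)(2\beta+k-2)\phi\big)\leq0.
$$
Let $v$ compete in the definition of $\Theta(x_t)$. Then $v\leq2^\beta$ in $\Omega$, and $v(\cdot,0)$ is subharmonic in $S\cap\{r<\frac12\}$. On the boundary of this set, $v(\xi,0)\leq4^\beta(t^\beta+r^\beta)$. Therefore $v(\cdot,0)\leq4^\beta(t^\beta+h)$ in it, which proves the claim.

\smallskip
By \eqref{triv}, $\Theta(x_t)\geq c\,t^\beta$. Steps 1 and 2 now give
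$$
U(x_t)\geq c\,\Theta(x_t)\,\ell(t)^{\alpha-1}\geq c'\,\Theta(x_t)\Big(1+\log\frac{R^{2\alpha}}{\Theta(x_t)}\Big)^{\alpha-1}.
$$

\emph{Step 3: \eqref{DP} is solvable in $\Omega$.} By Theorem \ref{CP}(ii), $U\leq1$ and $U\to0$ at $\partial B_1$. Thus $U_n+|y|^2/(2k)$ is $k$-plurisubharmonic in $\RN$, and $\Delta_\xi U_n(\cdot,0)\geq-1$. The set $D=\{r<1\}\setminus E\subset\R^k$ satisfies the exterior cone condition. Hence $U_n(\cdot,0)\leq\tau$, where $\tau\in C(\R^k)$ solves $-\Delta\tau=1$ in $D$ and vanishes outside $D$.

Given $\xi_0\in E$ and $\rho>0$, consider in $\{|\xi-\xi_0|<\rho,\ 0<|\eta|<1\}$ the function
$$
W=\max_{\overline B_\rho(\xi_0)}\tau+\rho^{-2}|\xi-\xi_0|^2+L|\eta|^{1/2}.
$$
For $L$ large, $W\geq U_n$ on the boundary of this set, while inside $\Pmk(D^2W)\leq2(k-1)\rho^{-2}-L/4<-1$. So $U_n-W$ has no interior maximum, and $U_n\leq W$. Letting $n\to\infty$, then $y\to(\xi_0,0)$, and finally $\rho\to0$, we see that $U\to0$ at $(\xi_0,0)$.
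\end{proof}

\begin{remark}
\rm For $k\geq2$ some condition on $\Omega$ is needed for solvability. Let $\Omega=B_1\setminus\{0\}$ and $0<|x|\leq\frac12$. The functions $4^{-\alpha}+\max\{\varepsilon\log|y|,-1\}$ compete in \eqref{Theta} for every $\varepsilon>0$. Hence $\Theta(x)\geq4^{-\alpha}$, and \eqref{DP} has no solution.
\end{remark}

\section{Convex domains and the case $k=1$}\label{S4}
For fixed $x\in\Omega$, consider the convex envelope of the function $z\mapsto|z-x|^{2\alpha}$ defined on $\partial\Omega$. By Carath\'eodory's theorem \cite[Corollary 17.1.5]{R}, its value at $x$ is $\Lambda(x)$. Since $x$ is interior to the convex hull of $\partial\Omega$, the envelope has a supporting affine function at $x$. Thus
\begin{equation}\label{dual}
\Lambda(x)=\max\left\{l(x)\,:\,l\text{ affine},\ l(z)\leq|z-x|^{2\alpha}\ \ \forall z\in\partial\Omega\right\}.
\end{equation}
Consequently, in every bounded domain and for every $k$,
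\begin{equation}\label{chain}
\Lambda\leq\Theta\leq c^{-1}U,\qquad \Lambda\leq\Gamma\leq R^{2\alpha-1}d.
\end{equation}
The inequality $\Lambda\leq\Gamma$ follows by using two points in the definition of $\Lambda$. For the last inequality, take $z_0$ to be a boundary point nearest to $x$.

\begin{lemma}\label{wedge}
Let $s,t$ be affine functions, positive in an open set $D$. Suppose that $\partial_\theta s=1$ and $\partial_\theta t=-1$ for some unit vector $\theta$. Then $V=st(s+t)^{2\alpha-2}$ is a positive supersolution of \eqref{eq} in $D$.
\end{lemma}
\begin{proof}
We have $\partial_\theta^2V=-2(s+t)^{2\alpha-2}<0$, and $D^2V$ has rank at most two. So $D^2V$ has at most one positive eigenvalue. Since $k<N$,
$$
\Pmk(D^2V)\leq\lambda_1(D^2V)\leq-2(s+t)^{2\alpha-2}\leq-V^p.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By \eqref{chain}, solvability and the comparability of $U$, $\Theta$, $\Lambda$ will follow once we have proved $U\leq\Gamma\leq C\Lambda$ in case (1) and $U\leq C\Lambda$ in case (2).

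\smallskip
(1) Let $[z_0,z_1]$ be a chord through $x$, and let $\theta=(z_1-z_0)/|z_1-z_0|$. By convexity there are affine functions $s,t$, positive in $\Omega$, with $s(z_0)=t(z_1)=0$. We normalize them so that $\partial_\theta s=1$ and $\partial_\theta t=-1$. Then $s(x)=|x-z_0|$ and $t(x)=|x-z_1|$. Lemma \ref{wedge} and the minimality of $U$ give $U(x)\leq\Gamma(x)$.

We now show that $\Gamma(x)\leq C\Lambda(x)$. Assume $x=0$ and write $d=d(0)$. Let $-d\nu$ be a nearest boundary point, and let $h(y)=\langle y,\nu\rangle$. By convexity, $h>-d$ in $\Omega$. If $y\notin\Omega$ and $h(y)\geq d$, the origin divides the chord in the direction of $y$ into two parts, of lengths at most $|y|$ and $d|y|/h(y)\leq|y|$. Hence
\begin{equation}\label{chord}
\Gamma(0)\,h(y)\leq4^\alpha d\,|y|^{2\alpha}\qquad\text{if $y\notin\Omega$ and $h(y)\geq d$}.
\end{equation}
Let $l=\Gamma(0)(1+2h/d)$ and $z\in\partial\Omega$. There are three cases.
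\begin{itemize}
\item If $h(z)\leq-d/2$, then $l(z)\leq0$.
\item If $h(z)\geq d$, then $l(z)\leq3\cdot4^\alpha|z|^{2\alpha}$ by \eqref{chord}.
\item If $-d/2<h(z)<d$, let $y=-d\nu+\mu(z+d\nu)$ with $\mu=\frac{2d}{h(z)+d}\in(1,4)$. Then $h(y)=d$, and $y\notin\Omega$ by convexity. Also $|y|\leq9|z|$, because $|z|\geq d$. By \eqref{chord}, $l(z)\leq3\Gamma(0)\leq3\cdot18^{2\alpha}|z|^{2\alpha}$.
\end{itemize}
By \eqref{dual}, $\Gamma(0)=l(0)\leq3\cdot18^{2\alpha}\Lambda(0)$.

\smallskip
(2) Let $u=U_n$, which satisfies $\lambda_1(D^2u)\geq-u^p$ in $\RN$. Consider a segment $[z,y]$ of length $L$ with $u(z)=0$, and let $m$ be the maximum of $u$ on it. For each $\delta>0$, the function $u+\frac12(m^p+\delta)|\cdot|^2$ is convex in a convex neighborhood of the segment. So, for $x=\mu z+(1-\mu)y$ and $\mu\in[0,1]$,
$$
u(x)\leq(1-\mu)u(y)+\tfrac12\mu(1-\mu)L^2m^p.
$$
In particular $m\leq u(y)+\frac18L^2m^p$. Young's inequality gives $L^2m^p\leq L^{2\alpha}+m$, whence $L^2m^p\leq\frac87(u(y)+L^{2\alpha})$. Therefore
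\begin{equation}\label{segment}
u(x)\leq2(1-\mu)u(y)+\mu(1-\mu)L^{2\alpha}.
\end{equation}

We claim that if $x=\sum_{i=0}^j\mu_iz_i$ is a convex combination of zeros of $u$, then
$$
u(x)\leq C_jQ,\qquad\text{where}\quad Q=\sum_{i=0}^j\mu_i|z_i-x|^{2\alpha}
$$
and $C_j$ depends only on $j$ and $p$. This is trivial for $j=0$. For the inductive step we may assume $0<\mu_0<1$. Put $y=(1-\mu_0)^{-1}\sum_{i\geq1}\mu_iz_i$. By Jensen's inequality,
$$
\mu_0|z_0-x|^{2\alpha}+(1-\mu_0)|y-x|^{2\alpha}\leq Q.
$$
This gives $\mu_0(1-\mu_0)|y-z_0|^{2\alpha}\leq4^\alpha Q$. Together with the inductive hypothesis, it also gives
$$
(1-\mu_0)u(y)\leq C_{j-1}\sum_{i\geq1}\mu_i|z_i-y|^{2\alpha}\leq4^\alpha C_{j-1}Q.
$$
By \eqref{segment}, the claim holds with $C_j=4^\alpha(2C_{j-1}+1)$. Taking $j=N$ and letting $n\to\infty$, we obtain $U\leq C_N\Lambda$.

\smallskip
(3) If \eqref{par} holds, apply Lemma \ref{lower} with $D=\Omega$, $A=0$ and $v(y)=\langle\zeta,y-x_0\rangle$. It gives $\liminf_{t\to0^+}U(x_0+t\nu)/t\geq c\langle\zeta,\nu\rangle>0$.

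Conversely, suppose that $U(x_0+t\nu)$ is not $o(t)$. Since $U\leq C\Lambda$, there are $\delta>0$ and $t_j\to0^+$ such that $\Lambda(x_j)\geq\delta t_j$, where $x_j=x_0+t_j\nu$. By \eqref{dual} there is $\zeta_j\in\RN$ such that the convex set
$$
D_j=\left\{y\,:\,\delta t_j+\langle\zeta_j,y-x_j\rangle>|y-x_j|^{2\alpha}\right\}
$$
does not meet $\partial\Omega$. As $x_j\in D_j$, we have $D_j\subseteq\Omega$. This forces $|\zeta_j|\leq R^{2\alpha-1}$, so we may assume $\zeta_j\to\zeta$. From $x_0\notin D_j$ we get $\langle\zeta_j,\nu\rangle\geq\delta-t_j^{2\alpha-1}$, and thus $\langle\zeta,\nu\rangle\geq\delta$. Each point of the set in \eqref{par} belongs to $D_j$ for large $j$. Hence \eqref{par} holds.
\end{proof}

\begin{remark}\label{model}
\rm Let $\gamma\geq1$, $\Omega=\{(x',x_N):|x'|^\gamma<x_N<1\}$ and $q=\max\{1,2\alpha/\gamma\}$. Then
$$
c\,t^q\leq U(0,t)\leq Ct^q\qquad\text{for $0<t<\tfrac12$}.
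$$
The upper bound follows from $U\leq\Gamma$, using the horizontal and the vertical chord. For the lower bound, use \eqref{dual} and \eqref{chain} with $l(y)=\delta t^{q-1}(2y_N-t)$ and $\delta$ small. This $l$ is admissible because $|z-(0,t)|^{2\alpha}\geq4^{-\alpha}z_N^q$ on $\partial\Omega$. In particular \eqref{antihopf} fails at the origin when $\gamma>2$, and Hopf's lemma holds there exactly when $\gamma\geq2\alpha$.
\end{remark}

\section{Smooth boundary points}\label{S5}
\begin{proof}[Proof of Theorem \ref{smooth}]
In $\overline\Omega$ near $x_0$ the function $d$ is $C^2$. The eigenvalues of $D^2d(y)$ are $0$, in the direction $Dd$, and $-\kappa_i/(1-\kappa_id)$. Here the $\kappa_i$ are the principal curvatures at the nearest boundary point $\pi(y)$; see \cite[Section 14.6]{GT}. Put $\varrho=d+Ld^2$. For $L$ large, and $y\in\Omega$ close enough to $x_0$, the largest eigenvalue of $D^2\varrho$ is $2L$, in the direction $Dd$. Since $k<N$, it follows that
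\begin{equation}\label{curv}
\Pmk(D^2\varrho(y))\geq-H_k(\pi(y))-Cd(y).
\end{equation}

(1) \emph{Lower bound.} Fix $H>\max\{H_k(x_0),0\}$. By \eqref{curv} there are small $\sigma,r>0$ such that, for all $z\in\partial\Omega\cap B_r(x_0)$, the function $\psi=\varrho-\sigma|\cdot-z|^2$ satisfies $\Pmk(D^2\psi)\geq-H$ in $\Omega\cap B_r(z)$.

Let $g(t)=(t_+/(\alpha H))^\alpha$ for $t\leq t_0$, where $t_0>0$, and extend $g$ affinely for $t>t_0$ as a $C^1$ function. Then $g$ is convex and $0\leq Hg'\leq g^p$. Bounding $g$ from below by its tangent lines, as in Lemma \ref{lower}, we see that $g(\psi)$ is a subsolution in $\Omega\cap B_r(z)$.

This subsolution vanishes on $\partial\Omega$. On $\partial B_r(z)$ it is nonzero only where $\varrho\geq\sigma r^2$, and there $U$ has a positive lower bound independent of $z$. Since $g(\psi)\leq g'(t_0)\varrho$, we can choose $t_0$ so small, independently of $z$, that $g(\psi)\leq U$ on the boundary of $\Omega\cap B_r(z)$. By comparison the inequality holds inside. For $x$ near $x_0$ and $z=\pi(x)$ we have $\psi(x)=d(x)+O(d(x)^2)$. Therefore
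$$
\liminf_{x\to x_0}\frac{U(x)^{1-p}}{d(x)}\geq\frac1{\alpha H}.
$$

\emph{Upper bound.} Let $0<H<H_k(x_0)$ and $\psi=d+\sigma|\cdot-z|^2$. By continuity we can choose $\sigma$, and then $r$, so small that the following holds. For all $z\in\partial\Omega\cap B_r(x_0)$ and $y\in\Omega\cap B_r(z)$ there is a $k$-dimensional subspace $T\perp D\psi(y)$ with $\tr_TD^2\psi(y)\leq-H$. Set
$$
G(t)=\frac t{\alpha H}+K\Big(t-\frac{\sigma r^2}2\Big)_+^3,\qquad V=G(\psi)^\alpha.
$$
Then, in $\Omega\cap B_r(z)$,
$$
\Pmk(D^2V)\leq\tr_TD^2V=\alpha G(\psi)^{\alpha-1}G'(\psi)\,\tr_TD^2\psi\leq-V^p.
$$
For $K$ large, independently of $z$, we have $V\geq\sup U$ on $\Omega\cap\partial B_r(z)$. Comparison gives $U_n\leq V$ for all $n$, so $U\leq V$. Taking $z=\pi(x)$ we find
$$
\limsup_{x\to x_0}\frac{U(x)^{1-p}}{d(x)}\leq\frac1{\alpha H}.
$$
Letting $H$ tend to $\max\{H_k(x_0),0\}$ in the two bounds proves (1).

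\smallskip
(2) Let $w(y)=|y-x_0|^{2\alpha}$ and $D=\Omega\cap B_r(x_0)$, with $r$ small. Since $|\pi(y)-x_0|\leq2|y-x_0|$, the hypothesis and \eqref{curv} give $\Pmk(D^2\varrho)\geq-C(w^p+d)$ in $D$. Choose $\delta>0$ so that $v=\delta\varrho$ satisfies $v\leq w$ on $\partial D$. In $\{v>w\}$ we have $w^p+d\leq Cv^p$, so Lemma \ref{lower} applies. It gives $U(x_0+t\nu)\geq ct$ for small $t$.

Finally, for $2\leq\gamma<2\alpha$ the domain of Remark \ref{model} is $C^2$ near the origin and satisfies $H_k(z)\leq C|z|^{\gamma-2}$, while $U(0,t)=o(t)$. So the exponent $2\alpha-2=\frac{2p}{1-p}$ cannot be lowered.
\end{proof}

\section{A generalization to unbounded domains}\label{S6}
The constant in Theorem \ref{explicit}-(1) does not depend on the domain. This allows us to settle the existence question in all convex domains. We define $\Gamma$ as before, with $\inf\emptyset=+\infty$. For $\Omega=\RN$ the nonexistence statement below is due to \cite{BGL}.

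\begin{theorem}
Let $\Omega\subseteq\RN$ be a convex domain, bounded or not. If $\Omega$ is $\RN$ or a half-space, then \eqref{eq} has no positive supersolutions. In all other cases \eqref{eq} has a smallest positive solution $U$. It solves \eqref{DP} and satisfies $c\,\Gamma\leq U\leq\Gamma$, with $c$ as in Theorem \ref{explicit}-(1).
\end{theorem}
\begin{proof}
For $j$ large, let $U^j$ and $\Gamma^j$ be the functions associated with $\Omega\cap B_j$. The sequence $U^j$ is nondecreasing and lies below every positive supersolution in $\Omega$. It satisfies $c\,\Gamma^j\leq U^j\leq\Gamma^j$. Each $\Gamma^j(x)$ is the minimum over the unit sphere of a continuous function of the direction of the chord, and these functions increase with $j$. By compactness, $\Gamma^j(x)\to\Gamma(x)$. If $\Omega$ is $\RN$ or a half-space, then $\Gamma\equiv+\infty$, and the first statement follows.

In the other cases, let $x_0\in\partial\Omega$ and let $s$ be an affine function, positive in $\Omega$, with $s(x_0)=0$. As $\Omega$ is not a half-space, there is a nonconstant affine function $t$, positive in $\Omega$, whose gradient is not a positive multiple of $Ds$. After multiplying $s$ and $t$ by positive constants, we have $\partial_\theta s=1$ and $\partial_\theta t=-1$ for some unit vector $\theta$. By Lemma \ref{wedge}, $U^j\leq st(s+t)^{2\alpha-2}$. By Theorem \ref{Lip}, $U^j$ converges locally uniformly to a solution $U$, and the last bound shows that $U(x)\to0$ as $x\to x_0$.
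\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} L. Ambrosio, H.M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996) 693-737.
\bibitem{BG} I. Birindelli, G. Galise, \emph{The Dirichlet problem for fully nonlinear degenerate elliptic equations with a singular nonlinearity}, arXiv:1905.03862.
\bibitem{BGI1} I. Birindelli, G. Galise, H. Ishii, \emph{A family of degenerate elliptic operators: Maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018) 417-441.
\bibitem{BGI2} I. Birindelli, G. Galise, H. Ishii, \emph{Towards a reversed Faber-Krahn inequality for the truncated Laplacian}, Rev. Mat. Iberoam. 36 (2020) 723-740.
\bibitem{BGI3} I. Birindelli, G. Galise, H. Ishii, \emph{Existence through convexity for the truncated Laplacians}, Math. Ann. 379 (2021) 909-950.
\bibitem{BGI4} I. Birindelli, G. Galise, H. Ishii, \emph{Positivity sets of supersolutions of degenerate elliptic equations and the strong maximum principle}, arXiv:1911.08204.
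\bibitem{BGL} I. Birindelli, G. Galise, F. Leoni, \emph{Liouville theorems for a family of very degenerate elliptic nonlinear operators}, Nonlinear Anal. 161 (2017) 198-211.
\bibitem{BK} H. Brezis, S. Kamin, \emph{Sublinear elliptic equations in $\R^n$}, Manuscripta Math. 74 (1992) 87-106.
\bibitem{Bu} D.L. Burkholder, \emph{Exit times of Brownian motion, harmonic majorization, and Hardy spaces}, Adv. Math. 26 (1977) 182-205.
\bibitem{CF} E. Caneti, F. Ferrari, \emph{Interior Lipschitz estimates for a class of degenerate elliptic equations}, arXiv:2612.08925.
\bibitem{CV} D.T. Cao, I.E. Verbitsky, \emph{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. 272 (2017) 112-165.
\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992) 1-67.
\bibitem{G} G. Galise, \emph{On positive solutions of fully nonlinear degenerate Lane-Emden type equations}, J. Differential Equations 266 (2019) 1675-1697. Statements are numbered as in the arXiv version.
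\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, Berlin, 1983.
\bibitem{HL} F.R. Harvey, H.B. Lawson Jr., \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013) 149-169.
\bibitem{OS} A.M. Oberman, L. Silvestre, \emph{The Dirichlet problem for the convex envelope}, Trans. Amer. Math. Soc. 363 (2011) 5871-5886.
\bibitem{R} R.T. Rockafellar, \emph{Convex analysis}, Princeton University Press, Princeton, 1970.
\end{thebibliography}
\end{document}
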